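\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ls}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\TS}{\mathbb{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Refined Strichartz estimates in Bourgain--Morrey spaces:\\ the sharp local exponent}
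\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fourier extension operator of the paraboloid in $\R^{d+1}$, $d\ge2$, on the Bourgain--Morrey spaces $X_{p,q}$. Its boundedness on these spaces is a much used refinement of the Strichartz inequality, but the admissible range of the local exponent $p$ has not been known. For $q=2(d+2)/d$ we prove that the refinement holds if $p>2(d+2)/(2+\sqrt{d^2+4})$ and fails if $p$ is smaller than this number. We also find the threshold for every $q$ between $2(d+3)/(d+1)$ and $2(d+2)/d$. The threshold value itself is left undecided. The extremal functions are built from evenly spread sign vectors, of the kind used by Haroske and Skrzypczak to compute nuclear norms in Morrey sequence spaces. The matching upper bound comes from a new bilinear estimate involving two scales.
\end{abstract}

\noindent{\em Keywords:} refined Strichartz estimates, Bourgain--Morrey spaces, bilinear restriction estimates, decoupling

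\smallskip
\noindent{\bfseries MSC} (2020): 42B10, 42B35, 35Q41

\section{Introduction}

Let $d\ge2$ and let
\[
Ef(x,t)=\int_{\R^d}e^{i(x\cdot\xi-t|\xi|^2/2)}f(\xi)\dd\xi,\qquad (x,t)\in\R^{d+1},
\]
be the extension operator of the paraboloid, so that $Ef$ solves the free Schr\"odinger equation. Strichartz's inequality \cite{St} says that $E$ maps $L_2(\R^d)$ into $L_q(\R^{d+1})$ for $q=2(d+2)/d$. Here $L_2$ may be replaced by a larger space of Morrey type. If $p<2$ is close to $2$, then
\begin{equation}\label{i1}
\|Ef\|_{q}\le C\Big(\sum_{Q}\big(|Q|^{\frac12-\frac1p}\|f\|_{L_p(Q)}\big)^q\Big)^{1/q},
\end{equation}
where $Q$ runs over all dyadic cubes. The right-hand side is the norm of the Bourgain--Morrey space $X_{p,q}$. The smaller $p$ is, the stronger the inequality.

Estimates of this type go back to Bourgain \cite{Bo1}. They lie behind the mass concentration theorems and profile decompositions for the $L_2$-critical nonlinear Schr\"odinger equation, cf.\ \cite{Bo2,MeV,BV,KV}. The spaces have also been studied in their own right, see \cite{HNSH}.

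The range of $p$ was investigated early on. For $d=2$, Moyua, Vargas and Vega \cite{MVV1,MVV2} obtained the estimate for characteristic functions when $p\ge4(\sqrt2-1)$, and for arbitrary functions when $p\ge12/7$. B\'egout and Vargas \cite{BV} used Tao's bilinear theorem \cite{T3} to prove \eqref{i1} for all $d\ge2$ and
\begin{equation}\label{i2}
p>\frac{2(d+1)(d+2)}{d^2+3d+4}.
\end{equation}
Their proof reduces \eqref{i1} to a bilinear estimate $L_p\times L_p\to L_{q/2}$ for two separated cubes. That estimate is false below the exponent in \eqref{i2}, see \cite{TVV}. To the best of our knowledge, it has remained open whether \eqref{i1} holds for general functions below this exponent, and what the true exponent is for $d\ge3$.

Our aim is to answer these questions. We show that \eqref{i1}
\[
\text{holds if}\quad p>\frac{2(d+2)}{2+\sqrt{d^2+4}}\,,\qquad\text{and fails if}\quad p<\frac{2(d+2)}{2+\sqrt{d^2+4}}\,,
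\]
see Corollary~\ref{cor}. For $d=2$ this number is $4(\sqrt2-1)$. More generally, Theorem~\ref{main} gives the threshold in the scale-invariant version of \eqref{i1} for all $q$ with $2(d+3)/(d+1)<q\le2(d+2)/d$. We do not settle the case when $p$ equals the threshold.

Our starting point is an idea of Haroske and Skrzypczak \cite{HS}. To find the nuclear norm of the identity between Morrey sequence spaces, they use vectors with exactly one entry $\pm1$ in each cell of a grid. The cell size is chosen so that the Morrey norm is attained at two scales at once, and an average over the signs removes all off-diagonal terms. We replace the entries by thin plates and choose their spacing by the same rule. This leads to a quadratic equation for the threshold.

The example also shows what an upper bound must measure: the size of $f$ on a cube, together with its distribution over subcubes of one further scale. Theorem~\ref{two} is such a bound. To prove it we run the induction on scales of Wolff \cite{W} and Tao \cite{T3}, stop it at the second scale, and apply the decoupling theorem of Bourgain and Demeter \cite{BD} there.

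Section~\ref{s2} introduces the spaces and the wave packet decomposition, and Section~\ref{s3} lists the known results which we use. Section~\ref{s4} contains the example and the estimate at two scales. In Section~\ref{s5} we prove the main theorem and discuss special cases.

\section{Function spaces of Bourgain--Morrey type}\label{s2}

We begin with our conventions. Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $cQ$ is the closed concentric cube of side $c\,\ell(Q)$. We write $f_Q=f\chi_Q$. Constants implied by $\ls$, $\sim$ and $O(\cdot)$ may depend on $d,p,q$ and on auxiliary parameters $\ve,\delta,k,M$, but not on functions or scales. In expressions $R^{C\delta}$ the number $C$ depends only on $d$.

Throughout the paper
\begin{equation}\label{range}
d\ge2,\qquad \frac{2(d+3)}{d+1}<q\le\frac{2(d+2)}{d},\qquad \frac1u=1-\frac{d+2}{dq}.
\end{equation}
Thus $2\le u<q\le4$. We abbreviate
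\[
h=\frac q2-1,\qquad \kappa=(d+1)h-2,\qquad \beta=1-\frac2q=\frac h{1+h},
\]
and note that $0<\kappa\le h\le1$ and $1<dh\le2$.

\subsection{The spaces $X_{p,q}$}

\begin{definition}
Let $1\le p<u$. The space $X_{p,q}$ consists of all $f\in L_p^{\rm loc}(\R^d)$ with
\[
\|f\|_{X_{p,q}}=\Big(\sum_{Q\text{ dyadic}}b_Q(f)^q\Big)^{1/q}<\infty,\qquad b_Q(f)=|Q|^{\frac1u-\frac1p}\|f\|_{L_p(Q)}.
\]
\end{definition}

\begin{remark}\label{mono}
With a supremum in place of the sum one obtains the Morrey space $\mathcal M_{u,p}$. By H\"older's inequality the norm increases with $p$. Bounded functions with compact support are dense in $X_{p,q}$, by dominated convergence. The value of $u$ in \eqref{range} is the one for which $\|Ef\|_q$ and $\|f\|_{X_{p,q}}$ behave alike under dilations.
\end{remark}

For $p<2$ it is convenient to put
\[
s=\frac qp=1+h+\sigma,\qquad \gamma=2-dh+d\sigma,\qquad \mu_Q=\int_Q|f|^p.
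\]
Then $\sigma>0$, $\gamma>0$, and
\begin{equation}\label{bq}
b_Q(f)^q=\ell(Q)^{-\gamma}\mu_Q^{s}.
\end{equation}
Let $\sigma_*$ be the positive zero of
\begin{equation}\label{Phi}
\Phi(\sigma)=\sigma^2+dh\sigma-\kappa h,\qquad\text{and let}\qquad p_*=\frac{q}{1+h+\sigma_*}.
\end{equation}
Clearly $\sigma_*<\kappa/d$. For $p<2$ we have $p>p_*$ if, and only if, $\Phi(\sigma)<0$.

\subsection{Wave packet decomposition}\label{wp}

Put $A=100d$ and $Q_1=[0,1)^d$. Let $Q_2$ be one of the finitely many dyadic unit cubes with $A\le\dist(Q_1,Q_2)\le3A$. A \emph{wave} is a function $U=Ef$ with $f\in L_2$ of compact support, and the support of $f$ is its \emph{spectrum}. The number $\|U\|=\|U(\cdot,t)\|_2$ does not depend on $t$.

\begin{definition}
Let $R\ge1$ be a power of $4$. An \emph{$R$-family over $Q_i$} is a family $\bU=(U_\omega)$ of waves, indexed by the dyadic cubes $\omega\subset Q_i$ of side $R^{-1/2}$, such that $U_\omega$ has spectrum in $3\omega$. We put $U=\sum_\omega U_\omega$ and $\cE(\bU)=(\sum_\omega\|U_\omega\|^2)^{1/2}$.
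\end{definition}

Fix a Schwartz function $\eta\ge0$ whose Fourier transform is supported in $[-1,1]^d$ and which satisfies $\sum_{y\in\mathbb Z^d}\eta(\cdot-y)=1$. Let $\bU$ be an $R$-family and $t_0\in\R$. For $T=(\omega,y)$ with $y\in R^{1/2}\mathbb Z^d$, the \emph{packet} $U_T$ is the wave with
\[
U_T(x,t_0)=\eta\big(R^{-1/2}(x-y)\big)\,U_\omega(x,t_0).
\]
It has spectrum in $5\omega$, and $U_\omega=\sum_yU_{(\omega,y)}$. Let $\xi_T$ be the centre of $\omega$, and put
\[
x_T(t)=y+(t-t_0)\xi_T,\qquad a_T=\sup_x\,(1+R^{-1/2}|x-y|)^{-d}\,|U_\omega(x,t_0)|.
\]
For a set $\TT$ of indices we write $U_\TT=\sum_{T\in\TT}U_T$. The following properties are standard, cf.\ \cite{T3}.

\begin{lemma}\label{packets}
\begin{enumerate}
\item[\upshape(i)] If a wave $W$ has spectrum in $5\omega$, then
\[
\|W(\cdot,t)\|_\infty\ls(1+|t-t_0|/R)^{d+1}\|W(\cdot,t_0)\|_\infty.
\]
\item[\upshape(ii)] We have $\sum_Ta_T^2\ls R^{-d/2}\cE(\bU)^2$ and $|U_T|\ls a_T$ on $\R^{d+1}$. For every $M$,
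\[
|U_T(x,t)|\ls a_T\big(1+R^{-1/2}|x-x_T(t)|\big)^{-M}\qquad\text{if }|t-t_0|\le R.
\]
\item[\upshape(iii)] Let $\TT=\{\omega\}\times Y$ and $\eta_Y(x)=\sum_{y\in Y}\eta(R^{-1/2}(x-y))$. Then
\[
\|U_\TT(\cdot,t_0)\|_\infty\le\|U_\omega(\cdot,t_0)\|_\infty,\qquad \|U_\TT\|^2\le\int\eta_Y(x)\,|U_\omega(x,t_0)|^2\dd x.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be a bump function adapted to $\omega$ and equal to $1$ on $5\omega$. Then $W(\cdot,t_0+t)=W(\cdot,t_0)*k_t$ with $k_t=(2\pi)^{-d}E\phi(\cdot,t)$. Integration by parts gives
\[
|k_t(x)|\ls R^{-d/2}(1+|t|/R)^M\big(1+R^{-1/2}|x-t\xi_T|\big)^{-M}.
\]
This proves (i) and the decay in (ii). The case $t=0$ and the Cauchy--Schwarz inequality yield
\[
a_T^2\ls R^{-d/2}\int|U_\omega(z,t_0)|^2(1+R^{-1/2}|z-y|)^{-2d}\dd z,
\]
which we sum over $T$. Since the spectrum of $U_T$ has measure $O(R^{-d/2})$, we also have $|U_T|\ls R^{-d/4}\|U_T\|\ls a_T$. Part (iii) follows from $0\le\eta_Y\le1$.
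\end{proof}

\section{Bilinear estimates and decoupling}\label{s3}

We shall use three known results.

\begin{theorem}[\cite{T3}]\label{tao}
Let $q_1>2(d+3)/(d+1)$. If $f$ and $g$ are supported in $Q_1$ and $Q_2$, respectively, then $\|Ef\,Eg\|_{q_1/2}\le C_{q_1}\|f\|_2\|g\|_2$.
\end{theorem}

\begin{theorem}[\cite{BD}]\label{dec}
Let $q$ be as in \eqref{range} and let $\ve>0$. Let $\theta$ run over the dyadic cubes of side $r\le1$ in $Q_i$. If $F_\theta\in L_q(\R^{d+1})$ has Fourier support in $\{(\xi,\tau):\xi\in3\theta,\ |\tau+|\xi|^2/2|\le r^2\}$, then
\[
\Big\|\sum_\theta F_\theta\Big\|_q\ls r^{-\ve}\Big(\sum_\theta\|F_\theta\|_q^2\Big)^{1/2}.
\]
\end{theorem}

The theorem is usually stated for disjoint caps. The present form follows on splitting the cubes $\theta$ into $4^d$ separated classes.

\begin{lemma}[\cite{TVV}, see also \cite{KV}]\label{orth}
Let $1\le a\le2$. Suppose that finitely many functions $F_j$ have Fourier supports in parallelepipeds $P_j$, and that the concentric doubles $2P_j$ have bounded overlap. Then $\|\sum_jF_j\|_a^a\ls\sum_j\|F_j\|_a^a$.
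\end{lemma}

Indeed, let $m_j$ be bump functions adapted to $2P_j$ and equal to $1$ on $P_j$. The map $(F_j)\mapsto\sum_jm_j(D)F_j$ is bounded from $\ell_a(L_a)$ to $L_a$ for $a=1,2$, and one interpolates.

\begin{remark}\label{old}
Interpolating Theorem~\ref{tao} with the trivial bound $L_1\times L_1\to L_\infty$ and using Lemma~\ref{orth}, one obtains $E:X_{p,q}\to L_q$ for $\sigma<\kappa/(d+1)$. This is the argument of \cite{BV}, and for $q=2(d+2)/d$ the condition is \eqref{i2}. Since $\Phi(\kappa/(d+1))<0$, the range $\sigma<\sigma_*$ is strictly larger.
\end{remark}

\section{Estimates at two scales}\label{s4}

\subsection{Evenly spread plates}

We first adapt the sign vectors of \cite{HS}. The single plates are those of the Knapp-type example in \cite{TVV}.

\begin{proposition}\label{example}
Let $0<\sigma<\kappa/(d-1)$. For every $l=2^{-n}$, $n\in\mathbb N$, there is a bounded function $f\ne0$ with compact support such that
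\[
\|Ef\|_q^q\gtrsim l^{-\Phi(\sigma)/(h+\sigma)}\,\|f\|_{X_{p,q}}^q.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $K$ be the power of $2$ with $K\le l^{-\gamma/(h+\sigma)}<2K$. Since $h+\sigma-\gamma=\kappa-(d-1)\sigma>0$, we have $1\le K\le1/l$. Put
\[
f=\sum_{j=0}^{K-1}\epsilon_j\chi_{P_j},\qquad P_j=\Big[\frac jK,\frac jK+l^2\Big)\times[0,l)^{d-1},\qquad\epsilon_j=\pm1.
\]
Let $\Sigma(\ell)$ be the sum of $b_Q(f)^q$ over the dyadic cubes of side $\ell$. The table lists the number of these cubes which meet the plates, their common mass $\mu_Q$, and the resulting power of $\ell$ in $\Sigma(\ell)$, see \eqref{bq}.
\[
\begin{array}{c|c|c|c}
\text{range}&\text{number}&\mu_Q&\text{power of }\ell\\\hline
\ell\le l^2&Kl^{d+1}\ell^{-d}&\ell^d&2dh-2>0\\
l^2\le\ell\le l&K(l/\ell)^{d-1}&l^2\ell^{d-1}&\kappa+(d-2)h-\sigma>0\\
l\le\ell\le1/K&K&l^{d+1}&-\gamma<0\\
1/K\le\ell\le1&1/\ell&K\ell\,l^{d+1}&\kappa-(d-1)\sigma>0\\
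\ell\ge1&1&Kl^{d+1}&-\gamma<0
\end{array}
\]
So $\Sigma$ has two peaks, at $\ell=l$ and $\ell=1$. By the choice of $K$ they have comparable height. Hence $\|f\|_{X_{p,q}}^q\sim(Kl^{d+1})^s$ for all signs.

\emph{Step 2.} Write $x=(x_1,x')$, and let $\Omega$ be the set where $|x_1|,|t|\le cl^{-2}$ and $|x'|\le cl^{-1}$. If $c=c(d)$ is small and $(x,t)\in\Omega$, then the phase $x\cdot\xi-t|\xi|^2/2$ varies by less than $1$ on each $P_j$. Thus $|E\chi_{P_j}|\ge l^{d+1}/2$ on $\Omega$. In the average of $|Ef|^2$ over all signs the off-diagonal terms cancel, so this average is $\gtrsim Kl^{2(d+1)}$ on $\Omega$. As $q\ge2$ and $|\Omega|\sim l^{-(d+3)}$, some choice of signs gives
\[
\|Ef\|_q^q\gtrsim K^{q/2}l^{(d+1)q-(d+3)}=K^{-\sigma}l^{\kappa-(d+1)\sigma}(Kl^{d+1})^s.
\]
It remains to observe that $\kappa-(d+1)\sigma+\gamma\sigma/(h+\sigma)=-\Phi(\sigma)/(h+\sigma)$.
\end{proof}

\subsection{Bilinear estimates on cubes}

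In this subsection $\cB\subset\R^{d+1}$ is a cube of side $R$, and $\bU,\bV$ are $R$-families over $Q_1,Q_2$. Packets are formed at the time $t_0$ of the centre of $\cB$. We use the letter $T$ for the packets of $\bU$ and $S$ for those of $\bV$.

The next lemma is the central step in the method of Wolff and Tao \cite{W,T3}, with weights as in \cite{T2}. We prove it in the form needed here.

\begin{lemma}\label{ends}
Let $0<\delta<1/8$, let $R$ be large in terms of $\delta$, and let $J\le R^\delta$ be a power of $4$. Divide $\cB$ into cubes $B$ of side $R/J$. One can assign a cube $B(T)$ to each $T$ with the following property. Suppose that the closures of $B$ and $B'$ are disjoint, that $B(T)=B'$ for all $T\in\TT$, and that $\TS$ is arbitrary. Then
\begin{equation}\label{nonlocal}
\int_B|U_\TT V_\TS|^{q/2}\ls R^{C\delta-\kappa/2}\big(\cE(\bU)\cE(\bV)\big)^{q/2}.
\end{equation}
The same holds with the roles of $\bU$ and $\bV$ exchanged.
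\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\cE(\bU)=\cE(\bV)=1$. Then $\|U_\TT\|,\|V_\TS\|\ls1$, so $\int_B|U_\TT V_\TS|\ls R$. By H\"older's inequality, $\int|F|^{1+h}\le(\int|F|)^{1-h}(\int|F|^2)^h$. Since $1-h-(d-1)h/2=-\kappa/2$, it suffices to prove
\begin{equation}\label{L2}
\int_B|U_\TT V_\TS|^2\ls R^{C\delta-(d-1)/2}.
\end{equation}
Divide $\cB$ into cubes $D$ of side $R^{1/2}$, with centres $(x_D,t_D)$. Say that $T$ \emph{meets} $D$ if $|x_D-x_T(t_D)|\le R^{1/2+\delta}$, and likewise for $S$. For each $\omega$, at most $O(R^{d\delta})$ packets meet a given $D$. Put
\[
\rho(D)=\sum_{S\text{ meets }D}a_S^2,\qquad m(T,B)=\sum_{D\subset B,\ T\text{ meets }D}\rho(D).
\]
Let $B(T)$ be a cube which maximises $m(T,B)$, and let $m_T$ be the maximum.

\emph{Step 2.} Fix $D\subset B$. By Lemma~\ref{packets}(ii), the packets which do not meet $D$ contribute $O(R^{-10d})$ to $U_\TT V_\TS$ on $D$. So we keep only those $T\in\TT$ and $S\in\TS$ which meet $D$. We may also assume that $m_T>0$, since otherwise $V_S=0$ for all these $S$.

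Choose $\psi_D$ with $|\psi_D|\ge1$ on $D$, with $\|\psi_D\|_2^2\ls R^{(d+1)/2}$, and with Fourier support in the ball of radius $R^{-1/2}$ about $0$. The function $F_{T,S}=\psi_DU_TV_S$ satisfies $\|F_{T,S}\|_2^2\ls R^{(d+1)/2}a_T^2a_S^2$. Its Fourier support lies within $O(R^{-1/2})$ of the point
\[
\big(\xi_T+\xi_S,\ -\tfrac12(|\xi_T|^2+|\xi_S|^2)\big).
\]
By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Big\|\sum_{T,S}F_{T,S}\Big\|_2^2\ls R^{\frac{d+1}2}\Big(\sup_\zeta\sum_{T,S:\ \zeta\in\operatorname{supp}\widehat F_{T,S}}m_T\Big)\sum_{T\text{ meets }D}\frac{a_T^2\,\rho(D)}{m_T}.
\end{equation}
We show in Step 3 that the supremum is $\ls R^{C\delta-d/2}$. Summed over $D\subset B$, the last factor is at most $\sum_Ta_T^2\,m(T,B)/m_T\ls R^{-d/2}$. This gives \eqref{L2}.

\emph{Step 3.} Fix $\zeta=(\xi,\tau)$, and let $\TT_\zeta$ be the set of those $T$ which occur in the inner sum of \eqref{CS}. Each of them occurs $O(R^{d\delta})$ times, because $\xi_S=\xi-\xi_T+O(R^{-1/2})$. Each of them also satisfies
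\begin{equation}\label{sphere}
|\xi_T-\xi/2|^2=-\tau-|\xi|^2/4+O(R^{-1/2}).
\end{equation}
Since $B(T)=B'$, we have $\sum_{T\in\TT_\zeta}m_T=\sum_{S'}a_{S'}^2n(S')$. Here $S'$ runs over all packets of $\bV$, and $n(S')$ is the number of pairs $(T,D')$ such that $T\in\TT_\zeta$, $D'\subset B'$, and both $T$ and $S'$ meet $D'$. By Lemma~\ref{packets}(ii) it suffices to show that $n(S')\ls R^{C\delta}$.

Take such a pair, and put $\Delta=t_{D'}-t_D$ and $w=x_{S'}(t_D)-x_D$. Then
\[
x_{D'}-x_D=\Delta\,\xi_T+O(R^{1/2+\delta})=w+\Delta\,\xi_{S'}+O(R^{1/2+\delta}).
\]
As $\dist(D,D')\ge R^{1-\delta}$, the first equation forces $|\Delta|\gtrsim R^{1-\delta}$. Hence $\xi_T$ lies within $O(R^{2\delta-1/2})$ of the line $L=\xi_{S'}+\R w$, which depends only on $S'$ and $D$.

Let $c_i$ be the centre of $Q_i$. For $\xi'\in L\cap3Q_1$, both the direction $\xi'-\xi_{S'}$ of $L$ and the gradient $2\xi'-\xi$ of $|\xi'-\xi/2|^2$ differ from $c_1-c_2$ by at most $5\sqrt d$. Since $|c_1-c_2|\ge100d$, the derivative of $|\xi'-\xi/2|^2$ along the segment $L\cap3Q_1$ is bounded away from zero. So \eqref{sphere} confines $\xi_T$ to a ball of radius $O(R^{2\delta-1/2})$. As $T$ meets $D$, there are $O(R^{3d\delta})$ possibilities for $T$. For each of them there are $O(R^{(d+1)\delta})$ possibilities for $D'$, because $|\xi_T-\xi_{S'}|\ge1$.
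\end{proof}

Now we bring in the second scale. Let $r\le1$ be a power of $2$ and let $R\ge r^{-2}$. For the dyadic cubes $\theta$ of side $r$ we put
\[
\alpha_\theta(\bU)=\sum_{\omega\subset\theta}\|U_\omega(\cdot,t_0)\|_\infty,\qquad e_\theta(\bU)=\Big(\sum_{\omega\subset\theta}\|U_\omega\|^2\Big)^{1/2}.
\]
With $\cN(\bU)=\big(\sum_\theta\alpha_\theta(\bU)^{2\beta}e_\theta(\bU)^{4/q}\big)^{1/2}$ we define
\[
\Gamma(\bU,\bV)=r^\kappa\big(\cE(\bU)\cE(\bV)\big)^{q/2}+r^{-2}\big(\cN(\bU)\cN(\bV)\big)^{q/2}.
\]

\begin{remark}\label{sum}
The quantity $\Gamma$ is well suited to localisation. Suppose that families $\bU^i$, each with its own scale and time, satisfy
\begin{equation}\label{inherit}
\alpha_\theta(\bU^i)\ls\alpha_\theta,\qquad\sum_ie_\theta(\bU^i)^2\ls\Lambda\,e_\theta^2
\end{equation}
for all $\theta$, with given numbers $\alpha_\theta$, $e_\theta$ and $\Lambda\ge1$. Then $\sum_i\cE(\bU^i)^q\ls\Lambda^{q/2}(\sum_\theta e_\theta^2)^{q/2}$. Minkowski's inequality in $\ell_{q/2}$ gives
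\[
\Big(\sum_i\cN(\bU^i)^q\Big)^{2/q}\ls\sum_\theta\alpha_\theta^{2\beta}\Big(\sum_ie_\theta(\bU^i)^2\Big)^{2/q}\ls\Lambda^{2/q}\sum_\theta\alpha_\theta^{2\beta}e_\theta^{4/q}.
\]
If families $\bV^i$ satisfy the analogous conditions, then the Cauchy--Schwarz inequality yields $\sum_i\Gamma(\bU^i,\bV^i)\ls\Lambda^2\,\Gamma$, where $\Gamma$ is formed with the given numbers.
\end{remark}

\begin{proposition}\label{local}
For every $\ve>0$ and $R\ge r^{-2}$ we have
\[
\int_\cB|UV|^{q/2}\ls R^\ve\,\Gamma(\bU,\bV).
\]
\end{proposition}

\begin{proof}
Fix $r$, and let $C(R)$ be the best constant that can replace $R^\ve$. Since $|U|\ls\cE(\bU)$, $|V|\ls\cE(\bV)$ and $r^\kappa\ge R^{-1}$, we have $C(R)\ls R^{d+2}$. Let $\delta>0$ be small.

\emph{Step 1.} Let $R=r^{-2}$, so that the cubes $\omega$ are the cubes $\theta$. Take a Schwartz function $\psi$ on $\R$ with Fourier support in $[-1,1]$ and $|\psi|\ge1$ on $[-\frac12,\frac12]$. Put $F_\theta=\psi(r^2(t-t_0))U_\theta$. Then $\|F_\theta\|_2\ls r^{-1}e_\theta(\bU)$, and $\|F_\theta\|_\infty\ls\alpha_\theta(\bU)$ by Lemma~\ref{packets}(i). Hence
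\[
\|F_\theta\|_q^2\ls r^{-4/q}\alpha_\theta(\bU)^{2\beta}e_\theta(\bU)^{4/q}.
\]
Theorem~\ref{dec} gives $\int_\cB|U|^q\ls r^{-2-\delta}\cN(\bU)^q$, and the same holds for $V$. Thus $C(r^{-2})\ls r^{-\delta}$.

\emph{Step 2.} Let $R>r^{-2}$ be large in terms of $\delta$. Let $J\ge4$ be the largest power of $4$ with $J\le\min\{R^\delta,Rr^2\}$, and apply Lemma~\ref{ends} in both directions. For each $B$, let $\TT_B$ be the set of all $T$ for which the closures of $B(T)$ and $B$ intersect. Define $\TS_B$ in the same way. Then
\[
UV=U_{\TT_B}V_{\TS_B}+(U-U_{\TT_B})V+U_{\TT_B}(V-V_{\TS_B}).
\]
On $B$, each of the last two terms is a sum of at most $J^{d+1}$ products to which \eqref{nonlocal} applies. Since $R^{-\kappa/2}\le r^\kappa$, their total contribution over all $B$ is $\ls R^{C\delta}\,\Gamma(\bU,\bV)$.

For a dyadic cube $\omega'$ of side $(R/J)^{-1/2}$, let $U^B_{\omega'}$ be the sum of the packets $U_T$ with $T=(\omega,y)\in\TT_B$ and $\omega\subset\omega'$. Since $5\omega\subset3\omega'$, this defines an $R/J$-family $\bU^B$ with sum $U_{\TT_B}$. By Lemma~\ref{packets}(i) and (iii), $\alpha_\theta(\bU^B)\ls\alpha_\theta(\bU)$, where the left-hand side is taken at the central time of $B$. The cubes $5\omega$ have bounded overlap, and each $T$ belongs to at most $3^{d+1}$ of the sets $\TT_B$. So Lemma~\ref{packets}(iii) also gives $\sum_Be_\theta(\bU^B)^2\ls e_\theta(\bU)^2$. We treat $\bV$ in the same way. By Remark~\ref{sum} with $\Lambda=1$,
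\[
C(R)\ls C(R/J)+R^{C\delta}.
\]
After $O(\log\log R)$ applications we reach either the scale $r^{-2}$ or a scale bounded in terms of $\delta$. Therefore $C(R)\ls(\log R)^{O(1)}R^{C\delta}$, and we choose $\delta$ with $C\delta<\ve$.
\end{proof}

\subsection{The main result for separated frequencies}

For a power of two $r\le1$ put
\[
[f]_r=\Big(\sum_{\ell(\theta)=r}\|f_\theta\|_1^{2\beta}\,\|f_\theta\|_2^{4/q}\Big)^{1/2},
\]
where $\theta$ runs over the dyadic cubes of side $r$.

\begin{theorem}\label{two}
Let $\ve>0$, and let $f,g\in L_2$ be supported in $Q_1$ and $Q_2$, respectively. Then, for every power of two $r\le1$,
\begin{equation}\label{twoscale}
\int_{\R^{d+1}}|Ef\,Eg|^{q/2}\ls r^{-\ve}\Big(r^\kappa\big(\|f\|_2\|g\|_2\big)^{q/2}+r^{-2}\big([f]_r[g]_r\big)^{q/2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
We pass from cubes to the whole space by Tao's method of sparse balls \cite{T1}. Let $\|f\|_2=\|g\|_2=1$ and $F=Ef\,Eg$. Denote the bracket in \eqref{twoscale} by $\Gamma$, so that $\Gamma\ge r^\kappa$.

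\emph{Step 1.} Fix $q_1$ with $2(d+3)/(d+1)<q_1<q$, and put $\lambda=r^{2\kappa/(q-q_1)}$. By Theorem~\ref{tao},
\[
\int_{\{|F|\le\lambda\}}|F|^{q/2}\le\lambda^{(q-q_1)/2}\int|F|^{q_1/2}\ls r^\kappa.
\]
Let $Z$ be a maximal $1$-separated subset of $\{|F|>\lambda\}$. As $|\nabla F|\ls1$, we have $|F|>\lambda/2$ on a ball of radius $c\lambda$ about each point of $Z$. Theorem~\ref{tao} therefore gives $\#Z\ls\lambda^{-d-1-q_1/2}$. Choose a power $N$ of $4$ which exceeds $\#Z$, $r^{-2}$ and a large constant, and which satisfies $N\ls r^{-C_0}$ with $C_0=C_0(d,q)$. It remains to integrate over the unit neighbourhood of $Z$.

\emph{Step 2.} Let $k\in\mathbb N$ and $R_j=N^{8^j}$. Let $n_j(z)$ be the number of points of $Z$ at distance at most $R_j$ from $z$. For $z\in Z$ we have $1\le n_j(z)\le N$. So $z$ belongs to one of the sets
\[
Z_j=\{z\in Z:\ n_{j+1}(z)\le N^{1/k}n_j(z)\},\qquad 0\le j<k.
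\]
Fix $j$, and take a maximal set of points $z_i=(x_i,t_i)\in Z_j$ with mutual distances greater than $2R_j$. The cubes $\cB_i$ with centres $z_i$ and side $R=16R_j$ cover the unit neighbourhood of $Z_j$.

At most $N^{1/k}$ of the centres lie within distance $R_{j+1}/4$ of a given one. To see this, choose among them a centre $z$ with the smallest value of $n_j$. The balls of radius $R_j$ about these centres are disjoint and lie in the ball of radius $R_{j+1}$ about $z$. Hence their number is at most $n_{j+1}(z)/n_j(z)$.

Let $C_1=C_1(d)$ be large. We claim that every wave $W$ with spectrum in the closure of $Q_1\cup Q_2$ satisfies
\begin{equation}\label{bessel}
\sum_i\int_{|x-x_i|\le2C_1R}|W(x,t_i)|^2\dd x\ls N^{1/k}\|W\|^2.
\end{equation}
Let $\phi$ be a real smooth cut-off function equal to $1$ on $Q_1\cup Q_2$. Let $P_i$ be the operator on $L_2(\R^d)$ which maps $\varphi$ to the restriction of $E(\phi\varphi)(\cdot,t_i)$ to the $i$-th ball in \eqref{bessel}. Always $\|P_iP_{i'}^*\|\ls1$. The kernel of $P_iP_{i'}^*$ is $E(\phi^2)(x-x',t_i-t_{i'})$, and $|E(\phi^2)(z)|\ls|z|^{-d/2}$ by stationary phase. If $|z_i-z_{i'}|>R_{j+1}/4$, it follows that $\|P_iP_{i'}^*\|\ls R^dR^{-4d}\le N^{-1}$. Thus $\sum_{i'}\|P_iP_{i'}^*\|\ls N^{1/k}$, and Schur's test proves \eqref{bessel}.

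\emph{Step 3.} Decompose the $R$-family $(Ef_\omega)$ into packets at time $t_i$. Let $U^i_\omega$ be the sum of the packets $(\omega,y)$ with $|y-x_i|\le C_1R$. Since $f_\omega$ is supported in $\omega$, the wave $U^i_\omega$ has spectrum in $3\omega$, so $\bU^i=(U^i_\omega)$ is an $R$-family. The omitted packets satisfy $|x-x_T(t)|\ge|y-x_i|/2$ on $\cB_i$. By Lemma~\ref{packets}(ii), $|Ef-U^i|\ls R^{-10d}$ on $\cB_i$. By Lemma~\ref{packets}(iii) and the decay of $\eta$,
\[
\alpha_\theta(\bU^i)\le\|f_\theta\|_1,\qquad \|U^i_\omega\|^2\ls\int_{|x-x_i|\le2C_1R}|Ef_\omega(x,t_i)|^2\dd x+R^{-1}\|f_\omega\|_2^2.
\]
There are at most $N\le R$ indices $i$. So \eqref{bessel} shows that \eqref{inherit} holds with $\alpha_\theta=\|f_\theta\|_1$, $e_\theta=\|f_\theta\|_2$ and $\Lambda=N^{1/k}$. Define $\bV^i$ from $g$ in the same way.

We apply Proposition~\ref{local} with the exponent $8^{-k}/k$, so that its loss is $\ls N^{1/k}$. Together with Remark~\ref{sum} this gives
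\[
\sum_i\int_{\cB_i}|F|^{q/2}\ls N^{1/k}\sum_i\Gamma(\bU^i,\bV^i)+R^{-1}\ls N^{3/k}\,\Gamma.
\]
Finally we sum over $j<k$, having chosen $k>3C_0/\ve$.
\end{proof}

\section{Refined Strichartz estimates}\label{s5}

We can now show that the example of Proposition~\ref{example} determines the threshold.

\begin{theorem}\label{main}
Let $d,q,u$ be as in \eqref{range}, let $p_*$ be given by \eqref{Phi}, and let $1\le p<u$. Consider the inequality
\begin{equation}\label{ineq}
\|Ef\|_q\le C\,\|f\|_{X_{p,q}}
\end{equation}
for bounded functions $f$ with compact support.
\begin{enumerate}
\item[\upshape(i)] If $p>p_*$, then \eqref{ineq} holds. Hence $E$ extends to a bounded operator from $X_{p,q}$ to $L_q(\R^{d+1})$.
\item[\upshape(ii)] If $p<p_*$, then \eqref{ineq} fails for every $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{mono} we may assume that $p$ is close to $p_*$, and in particular that $p<2$.

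\emph{Step 1.} Let $p>p_*$, so that $\Phi(\sigma)<0$. We claim that, for some $\ve>0$,
\begin{equation}\label{unit}
\int|Ef_{Q_1}\,Ef_{Q_2}|^{q/2}\ls\sum_{P\subset Q_1\cup Q_2}\ell(P)^\ve\,b_P(f)^q,
\end{equation}
where $P$ runs over dyadic cubes. Assume that the right-hand side equals $1$. Let $\theta$ run over the dyadic cubes of side $r$ in $Q_1\cup Q_2$. By \eqref{bq} we have $\sum_\theta\mu_\theta\le2$ and $\sum_\theta\mu_\theta^s\le r^{\gamma-\ve}$. Put $\vartheta=\beta/(h+\sigma)\in(0,1)$. Since $1+\beta=(1-\vartheta)+\vartheta s$, H\"older's inequality gives
\[
\sum_\theta\mu_\theta^{1+\beta}\ls r^{\gamma\vartheta-\ve}.
\]

Let $f^{(0)}$ be the part of $f_{Q_1}$ where $|f|<2$. For $n\ge1$ let $f^{(n)}$ be the part where $2^n\le|f|<2^{n+1}$. If $n\ge1$, then $\|f^{(n)}_\theta\|_1\le2^{n(1-p)}\mu_\theta$ and $\|f^{(n)}_\theta\|_2^2\ls2^{n(2-p)}\mu_\theta$. Hence
\begin{equation}\label{levels}
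\|f^{(n)}\|_2^2\ls2^{n(2-p)},\qquad[f^{(n)}]_r^2\ls2^{n(2-p-p\beta)}\,r^{\gamma\vartheta-\ve}.
\end{equation}
This is also true for $n=0$, because $[f^{(0)}]_r^2\ls r^{d\beta}$ and $dh>1$ implies $\gamma\vartheta\le d\beta$. Decompose $f_{Q_2}=\sum_mg^{(m)}$ in the same way.

Put $H=2^{(n+m)p/2}$. By Theorem~\ref{two} and \eqref{levels},
\[
\int|Ef^{(n)}Eg^{(m)}|^{q/2}\ls r^{-3\ve}\Big(H^\sigma r^\kappa+H^{\sigma-h}\,r^{\frac{\gamma h}{h+\sigma}-2}\Big).
\]
Take $r\sim H^{-a}$ with $a>0$. The two terms in the bracket are then comparable to powers of $H$, with exponents
\[
\sigma-a\kappa\qquad\text{and}\qquad\sigma-h+a\Big(2-\frac{\gamma h}{h+\sigma}\Big).
\]
For $a=\sigma/\kappa$ the first exponent is $0$. Using $\kappa+2=(d+1)h$, we find that the second one equals
\[
\frac{h\,\Phi(\sigma)}{\kappa(h+\sigma)}<0.
\]
So both are negative when $a$ is slightly larger than $\sigma/\kappa$. For small $\ve$ the integral is therefore $\ls H^{-c}$ with some $c>0$. Summing over $n$ and $m$ in $L_{q/2}$, we obtain \eqref{unit}.

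\emph{Step 2.} We use a Whitney decomposition as in \cite{TVV,BV}. Given $\xi\ne\xi'$, take the largest dyadic cubes $Q\ni\xi$ and $Q'\ni\xi'$ of equal side $\ell$ with $\dist(Q,Q')\ge A\ell$. Then $\dist(Q,Q')\le3A\ell$. The products $Q\times Q'$ obtained in this way partition the complement of the diagonal, and each cube occurs in $O(1)$ pairs. Hence, pointwise,
\[
(Ef)^2=\sum_{(Q,Q')}Ef_Q\,Ef_{Q'}.
\]

Let $c,c'$ be the centres of $Q,Q'$, and put $\zeta_0=c+c'$. The Fourier support of $Ef_Q\,Ef_{Q'}$ consists of points $(\zeta,\tau)$ with $\zeta=\xi+\xi'$ and $-4\tau-|\zeta|^2=|\xi-\xi'|^2$, where $\xi$ and $\xi'$ lie in the closures of $Q$ and $Q'$. Since $A=100d$, it is contained in the parallelepiped
\[
|\zeta-\zeta_0|_\infty\le\ell,\qquad\big|4\tau+2\zeta_0\cdot\zeta-|\zeta_0|^2+|c-c'|^2\big|\le\tfrac18|c-c'|^2.
\]
On the double of this set we have $-4\tau-|\zeta|^2\sim\ell^2$ and $|\zeta-\zeta_0|\ls\ell$. So the doubles have bounded overlap. Lemma~\ref{orth} with $a=q/2$ and Fatou's lemma give
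\[
\|Ef\|_q^q\ls\sum_{(Q,Q')}\int|Ef_Q\,Ef_{Q'}|^{q/2}.
\]

A substitution $\xi=\xi_0+\ell\tilde\xi$ transforms $(Q,Q')$ into a pair $(Q_1,Q_2)$ as in Section~\ref{wp}. Under it, the integral and the numbers $b_P(f)^q$ all change by the same factor $\ell^{dq-d-2}$. Thus \eqref{unit} yields
\[
\|Ef\|_q^q\ls\sum_{(Q,Q')}\ \sum_{P\subset Q\cup Q'}\Big(\frac{\ell(P)}{\ell(Q)}\Big)^\ve b_P(f)^q\ls\sum_Pb_P(f)^q.
\]
This proves (i).

\emph{Step 3.} Let $p<p_*$ be so close to $p_*$ that $\sigma_*<\sigma<\kappa/d$. Then $\Phi(\sigma)>0$, and (ii) follows from Proposition~\ref{example} on letting $l\to0$.
\end{proof}

The most important case is that of the Strichartz exponent.

\begin{corollary}\label{cor}
Let $d\ge2$, $q=2(d+2)/d$ and $1\le p<2$. Then \eqref{i1} holds if
\[
p>p_*=\frac{2(d+2)}{2+\sqrt{d^2+4}}\,,
\]
and it fails if $p<p_*$.
\end{corollary}

\begin{proof}
Here $u=2$ and $h=\kappa=2/d$. So $\Phi(\sigma)=\sigma^2+2\sigma-h^2$ and $1+\sigma_*=\sqrt{1+h^2}$.
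\end{proof}

\begin{example}
For $d=2,3,4$ the exponent in \eqref{i2} equals $12/7$, $20/11$ and $15/8$, respectively. The thresholds of Corollary~\ref{cor} are
\[
4(\sqrt2-1)\approx1.657,\qquad\frac{10}{2+\sqrt{13}}\approx1.784,\qquad\frac{6}{1+\sqrt5}\approx1.854.
\]
The first number is the one found by Moyua, Vargas and Vega for characteristic functions, and we claim no novelty for its necessity. For $d=2$ the new point in Corollary~\ref{cor} is the estimate for arbitrary functions in the range $4(\sqrt2-1)<p<12/7$.
\end{example}

\begin{remark}
Theorem~\ref{main} says nothing about $p=p_*$. Our proof cannot reach this value, because of the factor $r^{-\ve}$ in Theorem~\ref{two}. We also make no statement for $d=1$. There the Strichartz exponent is $6$, whereas Step 1 of Lemma~\ref{ends} requires $q\le4$.
\end{remark}

\end{document}
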